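\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Op}{Op}
\newcommand{\R}{\mathbf R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cU}{\mathcal U}

\begin{document}

\title{Quantum channels and the measure of classical basins}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction and results}\label{sec:1}

This paper is about the question of which classical channels of a Hamiltonian homogeneous of degree zero carry quantum states. Herbst and Skibsted \cite{HS} proved that a hyperbolic saddle carries none, assuming a non-resonance condition on the saddle and an integral condition on the states. Their intuitive explanation was that the classical orbits in such a channel are rare. We prove that rarity alone is enough: if these orbits form a Lebesgue null set, the quantum channel is trivial, however degenerate the fixed point may be. We also prove a converse, and we find exactly how far the integral condition can be relaxed. It cannot be omitted.

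Let $n\ge2$, let $\cC\subseteq(\R^n\setminus\{0\})\times\R^n$ be open and conic in the first variable, and let $h\in C^\infty(\cC)$ be real with $x\cdot\nabla_xh=0$. Let $H$ be a self-adjoint quantization of $h$ on $L^2(\R^n)$. Our standing assumption on $H$ is the local condition (H) of Section~\ref{sec:2}, which follows from (H1)--(H3) of \cite{HS}. In the variables $z=(y,\xi)$, $y=x/t$, and the time $\tau=\ln t$, Hamilton's equations define the flow $\Phi_\tau$ of
\begin{equation}\label{X}
X=\{h,\cdot\}-Z;\quad Z=y\cdot\nabla_y,\quad
\{a,b\}=\nabla_\xi a\cdot\nabla_yb-\nabla_ya\cdot\nabla_\xi b.
\end{equation}
Note that $Xh=0$. A \emph{classical channel} is a continuous curve $\gamma(E)=(y(E),\xi(E))$ in $\cC$, defined on an open interval $I$, with
\begin{equation}
h(\gamma(E))=E,\qquad X(\gamma(E))=0.
\end{equation}
The eigenvalues of $DX(\gamma(E))$ are $0$ (from the energy), $-1$ (from the radial variable), and those of the linearization $B(E)$ of the reduced flow of $(x/|x|,\xi)$ at energy $E$. For a Borel set $J\subseteq I$ the \emph{basin} is
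\begin{equation}
\cB(J)=\{z\in\cC\mid h(z)\in J,\ \Phi_\tau(z)\to\gamma(h(z))\text{ for }\tau\to\infty\},
\end{equation}
and $|\cB(J)|$ is its Lebesgue measure.

Fix an open set $\cU$ with $\gamma(I)\subseteq\cU\subseteq h^{-1}(I)$. Write $\psi(t)=e^{-itH}\psi$, $p=-i\nabla$, and $a^w=a^w(x/t,p)$ for Weyl quantization. Following \cite{HS} we consider two conditions on a state $\psi$. The first says that it converges to the channel:
\begin{equation}\label{conv}
\begin{gathered}
\psi=f(H)\psi\text{ for some }f\in C_0^\infty(I),\text{ and for all }g\in C_0^\infty(\R^n)\\
\|\{g(x/t)-g(y(H))\}\psi(t)\|+\|\{g(p)-g(\xi(H))\}\psi(t)\|\to0
\end{gathered}
\end{equation}
as $t\to\infty$. With $\cI_a(T)=\int_1^T\|a^w\psi(t)\|^2\,dt/t$, the second is
\begin{equation}\label{int}
\cI_a(\infty)<\infty\quad\text{for all }a\in C_0^\infty(\cU\setminus\gamma(I)).
\end{equation}
The \emph{quantum channel} $\cH_0$ is the closure of the space of states obeying both. Our main result is the following.

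\begin{theorem}\label{thm:main}
Let $J\subseteq I$ be a Borel set.

\emph{(a)} If $|\cB(J)|=0$, then $1_J(H)\cH_0=\{0\}$. If $|\cB(I)|=0$, then \eqref{int} alone implies $\|a^w\psi(t)\|\to0$ for all $a\in C_0^\infty(\cU)$.

\emph{(b)} If $|\cB(J)|>0$, then $1_J(H)\cH_0\ne\{0\}$, provided that either
\begin{itemize}
\item[(i)] every $\psi\in L^2(\R^n)$ obeys \eqref{int}, or
\item[(ii)] $\cB(J)$ contains a non-empty open set on which $\Phi_\tau$ converges uniformly.
\end{itemize}
\end{theorem}

If $B(E_0)$ has an eigenvalue with positive real part, the basin is null for energies near $E_0$ (Lemma~\ref{lem:basin}). So part (a) contains \cite[Theorem~1.1]{HS} and removes from it the hyperbolicity condition (H5), the smooth eigenvector condition (H7) and the non-resonance condition (H8). For instance it covers the two resonant metrics left out in \cite[Example~1.4]{HS}. In this linearly unstable case \eqref{int} can moreover be weakened to $\cI_a(T)=o(\ln\ln T)$:

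\begin{theorem}\label{thm:loglog}
Let $\psi$ obey \eqref{conv}. Suppose $B(E_0)$ has an eigenvalue with positive real part for some $E_0$ in the support of the spectral measure of $\psi$. Then for some $a\in C_0^\infty(\cU\setminus\gamma(I))$
\[
\liminf_{T\to\infty}\frac{\cI_a(T)}{\ln\ln T}>0 .
\]
\end{theorem}

The rate $\ln\ln T$ is optimal, and in Theorem~\ref{thm:main}(a) no growth of $\cI_a$ at all can be allowed. Both facts are seen already for magnetic Schr\"odinger operators.

\begin{theorem}\label{thm:ex}
Let $n\ge3$, $\omega_0\in S^{n-1}$, $I=(\frac12,2)$ and $\gamma(E)=\sqrt{2E}(\omega_0,\omega_0)$. Consider $H=\frac12(p+A)^2-\frac12A^2$, with $A$ smooth and homogeneous of degree zero for $|x|\ge1$.

\emph{(a)} One can choose $A$ such that $\gamma$ is a hyperbolic saddle obeying \emph{(H1)--(H8)} of \cite{HS} at all but countably many energies, while every open subinterval of $I$ carries a state $\psi\ne0$ obeying \eqref{conv} and $\cI_a(T)=O(\ln\ln T)$ for all $a\in C_0^\infty(\cU\setminus\gamma(I))$.

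\emph{(b)} Given an increasing unbounded function $\Lambda$, one can choose $A$ such that $\gamma$ is a channel with $|\cB(I)|=0$, while some $\psi\ne0$ obeys \eqref{conv} and $\cI_a(T)=O(\Lambda(T))$ for all such $a$.
\end{theorem}

Thus the question of \cite{HS}, whether a quantum state can converge to an unstable channel, has a positive answer when \eqref{int} is not imposed. For scalar potentials, on the other hand, condition (i) holds and the criterion is exact.

\begin{corollary}\label{cor:pot}
Let $H=\frac12p^2+V(x/|x|)+V_1$, where $V\in C^\infty(S^{n-1})$ and $V_1$ are real and $|V_1|\le C\langle x\rangle^{-1-\delta}$, $\delta>0$. Let $\omega_0$ be an isolated critical point of $V$, $I=(V(\omega_0),\infty)$ and $\gamma(E)=\sqrt{2(E-V(\omega_0))}(\omega_0,\omega_0)$. A state $\psi\ne0$ obeying \eqref{conv} exists if and only if $|\cB(I)|>0$. There is none if $\omega_0$ is a local maximum. For $n=2$ there is one in every other case, including inflection points.
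\end{corollary}

\begin{example}
Let $n=3$ and let $H$ be as in Theorem~\ref{thm:ex}, with $A$ tangent to $S^2$ and given by $\dot u=iu\pm|u|^2u$ in a complex coordinate at $\omega_0$. The matrix $B(E)$ is the same for both signs and has no eigenvalue with positive real part. By \eqref{mane} and Remark~\ref{rem:centre}, Theorem~\ref{thm:main} gives $\cH_0=\{0\}$ for the plus sign and $\cH_0\ne\{0\}$ for the minus sign.
\end{example}

We do not know whether Theorem~\ref{thm:main}(b) holds for pseudodifferential $H$ without (i) or (ii), nor whether Theorem~\ref{thm:ex} has an analogue for $n=2$.

Localization along critical directions of a homogeneous potential is due to Herbst \cite{He}. Apart from \cite{HS}, the closest work is that of Hassell, Melrose and Vasy \cite{HMV1,HMV2}. They prove absence of non-minimal channels for Morse potentials on asymptotically conic manifolds, and they analyse resonant energies by refining the normal form of \cite{GS}. Their radial points are non-degenerate. An earlier result for some degenerate maxima of a potential is reported in \cite[Section~8]{HS}. Planar electromagnetic fields are studied in \cite{CHS}, and operators of order zero with Morse--Smale flow in \cite{CdV}.

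The proof of Theorem~\ref{thm:main}(a) has three steps, none of which linearizes the flow.

I) We compare $e^{-itH}$ with a model evolution that is damped away from the channel. This is a form of Kato's smoothness method \cite{Ka}.

II) If there is an unstable eigenvalue, we show that a defining function $\Gamma$ of the centre-stable manifold is $O(1/t)$ on states that survive the damping. This conflicts with the uncertainty principle. The appeal to that principle, and the suggestion to use an unstable coordinate, come from \cite{HS}. Our way of exploiting a bound of exactly the order $1/t$ is adapted from Dyatlov \cite{Dy}.

III) If there is no unstable eigenvalue, the coordinates of the asymptotic phase Poisson commute. They can be turned into position operators, which the model transports exactly. An $L^2$--function cannot be carried by a null set of positions.

Section~\ref{sec:2} contains the classical constructions and Section~\ref{sec:3} the calculus. In Section~\ref{sec:4} we treat the unstable case and prove Theorem~\ref{thm:loglog}. The model for step III) is built in Section~\ref{sec:5}. The remaining results are proved in Sections~\ref{sec:6}--\ref{sec:8}.

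\section{Technical conditions and classical constructions}\label{sec:2}

We assume that the domain of $H$ contains the Schwartz space, and that for some $\delta\in(0,1]$
\begin{equation}\tag{H}
\|(H-h_1^w)\chi^w\|=O(t^{-1-\delta})
\end{equation}
whenever $\chi,h_1\in C_0^\infty(\cC)$ are real and $h_1=h$ near $\supp\chi$.

In \cite{HS}, $H$ is the closure of the Weyl quantization of a symbol in $S(\langle x\rangle^l\langle\xi\rangle^r,g_0)$, $g_0=\langle x\rangle^{-2}dx^2+d\xi^2$, which equals $h$ in $\cC$ for large $|x|$. Then (H) follows from the composition formula for symbols with disjoint supports \cite[Section~18.5]{Ho}, since $t^2\chi(x/t,\xi)$ is bounded in $S(\langle x\rangle^2\langle\xi\rangle^{-r},g_0)$. Adding a potential bounded by $C\langle x\rangle^{-1-\delta}$ preserves (H).

Fix $E_0\in I$ and put $z_0=\gamma(E_0)$, $L=DX(z_0)$. Let $E^s,E^c,E^u$ be the spectral subspaces of $L$ for negative, zero and positive real part. We call $E_0$ \emph{unstable} if $E^u\ne\{0\}$ and \emph{neutral} otherwise. Split $z-z_0=(z^1,z^2)$ according to $(E^s\oplus E^c)\oplus E^u$ in the unstable case, and according to $E^c\oplus E^s$ in the neutral case.

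Let $N$ be a large integer depending only on $n$. Choose an inner product making the splitting orthogonal, and $\lambda>0$, such that the symmetric part $\re L$ obeys
\begin{align*}
&\re L\ge3\lambda\text{ on }E^u&&\text{(unstable case)},\\
&\re L\le-2\lambda\text{ on }E^s,\quad|\re L|\le\epsilon/2\text{ on }E^c&&\text{(neutral case)}.
\end{align*}
Here $\epsilon>0$ may be as small as we like; we require $(4N+2)\epsilon<\min(\lambda,1)$.

Let $h_2$ be the second order Taylor polynomial of $h$ at $z_0$, and let
\[
h_\rho=h_2+\vartheta((z-z_0)/\rho)(h-h_2),
\]
where $\vartheta\in C_0^\infty$ equals $1$ near $0$. Then $X_\rho=\{h_\rho,\cdot\}-Z$ equals $X$ near $z_0$, and $X_\rho=L(z-z_0)+R$ with $R\in C_0^\infty$ and $\sup|DR|=O(\rho)$.

We use the global centre-stable (respectively centre) manifold theorem \cite{HPS,Va}: if $\sup|DR|$ is small enough, the flow of $X_\rho$ has an invariant graph $z^2=G(z^1)$, where $G$ is $C^{2N+2}$ with bounded derivatives, $G(0)=0$, $DG(0)=0$ and $|DG|\le1$. Put $\Gamma=z^2-G(z^1)$. Subtracting from $X_\rho\Gamma$ its value at $(z^1,G(z^1))$, which is zero, we get
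\begin{equation}\label{Gamma}
X_\rho\Gamma=M\Gamma;\quad
M=L_{22}+\int_0^1(\partial_2R^2-DG\,\partial_2R^1)(z^1,G+s\Gamma)\,ds .
\end{equation}
For small $\rho$ we have everywhere $\re M\ge2\lambda$ in the unstable case, and $\re M\le-\lambda$ in the neutral case.

In the neutral case identify $E^c$ with $\R^c$, and let $\varphi_\tau$ be the flow of $Y(q)=L_{11}q+R^1(q,G(q))$. The map $\pi$ in the next lemma is the classical asymptotic phase, cf. \cite{Fe}. The point is that its components are in involution.

\begin{lemma}\label{lem:phase}
Let $E_0$ be neutral and $\rho$ small. There is a $C^N$ map $\pi$ into $\R^c$ such that $(\pi,\Gamma)$ are coordinates centred at $z_0$, and near $z_0$
\begin{equation}\label{phase}
X\pi=Y(\pi),\qquad X|\Gamma|^2\le-2\lambda|\Gamma|^2,\qquad\{\pi_i,\pi_j\}=0 .
\end{equation}
\end{lemma}

\begin{proof}
In this proof $\Phi_\tau$ is the flow of $X_\rho$. For small $\rho$ we have $\re DX_\rho\le\epsilon$ and $|\re DY|\le\epsilon$. The variational equations give by induction
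\begin{equation}\label{growth}
|D^k\Phi_\tau|+|D^k\varphi_{-\tau}|\le Ce^{k\epsilon\tau};\quad\tau\ge0,\ 1\le k\le2N+1 .
\end{equation}
Let $\pi^\tau=\varphi_{-\tau}\circ z^1\circ\Phi_\tau$. Then
\[
\partial_\tau\pi^\tau=\big(D\varphi_{-\tau}(z^1)\{R^1(z^1,z^2)-R^1(z^1,G(z^1))\}\big)\circ\Phi_\tau .
\]
The expression in braces is $O(|\Gamma|)$. So on any ball $\partial_\tau\pi^\tau$ is $O(e^{(\epsilon-\lambda)\tau})$ in $C^0$, and by \eqref{growth} it is $O(e^{(4N+1)\epsilon\tau})$ in $C^{2N}$. The $C^N$ norm is at most a constant times the geometric mean of these two norms, so it decays exponentially. Hence $\pi=\lim\pi^\tau$ exists in $C^N$, and $\pi\circ\Phi_\tau=\varphi_\tau\circ\pi$. Since $\pi=z^1$ on $\{\Gamma=0\}$, the pair $(\pi,\Gamma)$ is a coordinate system at $z_0$.

Finally, the form of $X_\rho$ gives $\{a\circ\Phi_\tau,b\circ\Phi_\tau\}=e^{-\tau}\{a,b\}\circ\Phi_\tau$. Therefore $\{\pi^\tau_i,\pi^\tau_j\}=O(e^{(2\epsilon-1)\tau})\to0$.
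\end{proof}

By \eqref{phase}, $\Gamma(\gamma(E))=0$ for $E$ near $E_0$. For small $r$ we write $Q_r$ for the box $\{|\pi|<3r,\ |\Gamma|<3r\}$ in these coordinates.

\begin{lemma}\label{lem:basin}
If $E_0$ is unstable, then $|\cB(J)|=0$ for some neighbourhood $J$ of $E_0$. If $E_0$ is neutral and $\gamma(J)\subseteq Q_r$, then $|\cB(J)|=0$ if and only if
\[
\mathcal A(J)=\{q\in\R^c\mid\lim_{\tau\to\infty}\varphi_\tau(q)\in\pi(\gamma(J))\}
\]
is a null set in $\R^c$.
\end{lemma}

\begin{proof}
In the unstable case \eqref{Gamma} forces an orbit that stays near $z_0$ to lie in the null set $\{\Gamma=0\}$. The basin is covered by the preimages of this set under the local diffeomorphisms $\Phi_j$, $j\in\mathbf N$.

In the neutral case let $\mathcal A_0$ consist of the points of $\mathcal A(J)$ whose forward orbit stays in $|q|<3r$. By \eqref{phase}, the points of $\cB(J)$ whose forward orbit stays in $Q_r$ form the product $\mathcal A_0\times\{|\Gamma|<3r\}$. The sets $\mathcal A(J)$ and $\cB(J)$ are the unions of the preimages of these two sets under $\varphi_j$ and $\Phi_j$, respectively.
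\end{proof}

\begin{remark}\label{rem:centre}
The restriction of $\pi$ to any invariant $C^1$ manifold with tangent space $E^c$ at $z_0$ is a local diffeomorphism conjugating the flow to $\varphi_\tau$. So the criterion may be checked on any such manifold.
\end{remark}

\section{Preliminaries}\label{sec:3}

Up to a dilation, $a^w$ is semiclassical Weyl quantization with Planck constant $1/t$. Call a symbol \emph{regular} if it is bounded with its derivatives up to an order $N_0=N_0(n)$ large enough for the following norm estimates \cite[Chapter~4]{Zw}:
\begin{equation}\label{calc}
\begin{gathered}
a^w=O(1),\qquad a^wb^w=(ab)^w+O(t^{-1}),\\
i[a^w,b^w]=t^{-1}\{a,b\}^w+O(t^{-3}),
\end{gathered}
\end{equation}
and $a^wb^w=O(t^{-2})$ for disjoint supports. The constants are bounded by multiples of the products of the $C^{N_0}$ norms. One factor may grow quadratically if the other has compact support. Also $t\partial_ta^w=-(Za)^w$. All constructions below lose a number of derivatives depending only on $n$, and $N$ is chosen so large that the resulting symbols are regular.

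For positivity we use anti-Wick quantization:
\begin{gather*}
\Op(a)=\Big(\frac t{2\pi}\Big)^n\int a(z)\,|e_{t,z}\rangle\langle e_{t,z}|\,dz,\\
e_{t,z}(x)=(\pi t)^{-n/4}e^{i\xi\cdot x-|x-ty|^2/2t}.
\end{gather*}
We have $\Op(1)=1$, and $\Op(a)=a^w+O(t^{-1})$ for regular $a$. The expectation $\langle a\rangle_u=\langle u,\Op(a)u\rangle$ is the integral of $a$ against a positive measure of mass $\|u\|^2$, and
\begin{equation}\label{CS}
|\langle u,\Op(a)u'\rangle|^2\le\langle|a|\rangle_u\langle|a|\rangle_{u'},\qquad
\|\Op(a)u\|^2\le\langle|a|^2\rangle_u .
\end{equation}
For $u=\psi(t)$ we call this measure $\mu_t$, or $\mu_t^\psi$.

For $\chi,h_1$ as in (H), the adjoint of (H) and \eqref{calc} give
\begin{equation}\label{loc}
(\partial_t+ih_1^w)\chi^w\psi(t)=t^{-1}(X\chi)^w\psi(t)+O(t^{-1-\delta})\|\psi\| .
\end{equation}

\begin{lemma}\label{lem:cont}
Let $a_\sigma$, $1\le s\le\sigma\le t$, be supported in a compact set $D\subset\cC$, with $a_\sigma$ and $\sigma\partial_\sigma a_\sigma$ bounded by $C_0$ in $C^{N_0+1}$. Then
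\[
\Big|\mu_t(a_t)-\mu_s(a_s)-\int_s^t\mu_\sigma(\sigma\partial_\sigma a_\sigma+Xa_\sigma)\frac{d\sigma}\sigma\Big|
\le C_DC_0s^{-\delta}\|\psi\|^2 .
\]
\end{lemma}

\begin{proof}
Take $\chi=1$ near $D$ and differentiate $\langle\chi^w\psi(\sigma),a_\sigma^w\chi^w\psi(\sigma)\rangle$, using \eqref{calc}, \eqref{loc} and $a_\sigma X\chi=0$.
\end{proof}

We say that $\psi$ has the \emph{channel measure} $\nu$, a measure on $I$, if $\mu_t\to\gamma_*\nu$ vaguely on $\cU$.

\begin{lemma}\label{lem:meas}
\emph{(1)} Condition \eqref{int} holds if and only if $\int_1^\infty\mu_t(D)\,dt/t<\infty$ for all compact $D\subset\cU\setminus\gamma(I)$. It implies that $\psi$ has a channel measure.

\emph{(2)} Condition \eqref{conv} holds if and only if $\psi$ has a channel measure with compact support and mass $\|\psi\|^2$. This measure is then the spectral measure of $\psi$.
\end{lemma}

\begin{proof}
(1) The equivalence follows from $\|a^w\psi(t)\|^2=\mu_t(|a|^2)+O(t^{-1})$. By Lemma~\ref{lem:cont}, $\mu_t(a)$ converges if $a\in C_0^\infty(\cU)$ and $Xa=0$ near $\gamma(I)$. If $a$ itself vanishes near $\gamma(I)$, the limit must be zero. So every vague limit point has the form $\gamma_*\nu$. It is determined by the limits for $a=F(h)\chi_0$, where $F\in C_0^\infty(I)$ and $\chi_0=1$ near $\gamma(\supp F)$.

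(2) If \eqref{conv} holds, the expectation of $g_1(x/t)g_2(p)$ tends to $\langle\psi,g_1(y(H))g_2(\xi(H))\psi\rangle$. So the spectral measure is the channel measure.

Conversely, choose $\chi\in C_0^\infty(\cU)$ equal to $1$ on $\gamma(\supp\nu)$, and $f\in C_0^\infty(I)$ equal to $1$ on $\supp\nu$. By \eqref{CS}, $\Op(a)\psi(t)\to0$ for every bounded continuous $a$ vanishing on $\gamma(\supp\nu)$, in particular for $a=1-\chi$. For non-real $\zeta$, (H) gives $(H-\zeta)(\chi/(h-\zeta))^w=\chi^w+O(t^{-1})$. Hence
\[
F(H)\psi(t)-\Op(F(h)\chi)\psi(t)\to0
\]
for $F(E)=(E-\zeta)^{-1}$, and by density for all continuous $F$ vanishing at infinity. Now take $a=1-f(h)\chi$, $a=g(y)-g(y(h))f(h)\chi$ and $a=g(\xi)-g(\xi(h))f(h)\chi$.
\end{proof}

\section{$\Gamma$ and the uncertainty principle}\label{sec:4}

Let $E_0$ be unstable. Write $B_r$ for the open ball of radius $r$ around $z_0$. The vector-valued symbol $g=\Gamma/\langle\Gamma\rangle$ is regular, and
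\[
X_\rho g=M_1g;\qquad M_1=M-(g\cdot Mg)\,\mathrm{Id}.
\]
Choose $r_1$ with $\re M_1\ge\lambda$ on $B_{r_1}$. Let $\theta$ be smooth, zero on $(-\infty,0]$, positive on $(0,\infty)$, and equal to $\lambda+\sup|M_1|$ on $[r_1^2/2,\infty)$. For $r\le r_1/2$ put $w=\theta(|z-z_0|^2-r^2)$. These symbols are regular uniformly in $r$, and $\re M_1+w\ge\lambda$ everywhere.

Let $W(t,s)$, $t\ge s$, solve
\[
\partial_tW=-(ih_\rho^w+t^{-1}\Op(w))W,\qquad W(s,s)=1 .
\]
It exists since the generator is a bounded perturbation of a quadratic one. Differentiating the norm shows that $W$ is a contraction and that
\begin{equation}\label{damp}
\int_s^\infty\langle w\rangle_{W(t,s)\phi}\,\frac{dt}t\le\tfrac12\|\phi\|^2 .
\end{equation}

\begin{lemma}\label{lem:unc}
Let $m=1+1/\lambda$. For each sufficiently small $r$, all large $s$, all $t\ge s^m$ and $\|\phi\|\le1$,
\[
\langle1_{B_{4r}}\rangle_{W(t,s)^*\phi}\le\tfrac14,
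\]
the quantization being at time $s$.
\end{lemma}

\begin{proof}
Put $\phi(s)=W(t,s)^*\phi$ and $\eta(s)=g^w\phi(s)$. Then $\partial_s\phi=(-ih_\rho^w+s^{-1}\Op(w))\phi$, and by \eqref{calc}
\[
\partial_s\eta=-ih_\rho^w\eta+s^{-1}\Op(M_1+w)\eta+O(s^{-2}),
\]
uniformly in $r$. To justify this, conjugate by the propagator of $h_2^w$, for which Egorov's theorem is exact. Since $(X_\rho-R)g$ is regular, only bounded operators then occur. It follows that $\partial_s\|\eta\|\ge\lambda s^{-1}\|\eta\|-Cs^{-2}$. Integrating back from $t$ we obtain
\begin{equation}\label{small}
\|g^w\phi(s)\|\le C(s/t)^\lambda+Cs^{-1}\le2Cs^{-1},
\end{equation}
with $C$ independent of $r$.

The first component $g_1$ has $dg_1(z_0)\ne0$. Choose an affine function $b$ with $|b(z)|\le|z-z_0|$ and $\{g_1,b\}(z_0)>0$. Fix a cutoff $0\le\vartheta_1\le1$, equal to $1$ near $z_0$ and supported where $\{g_1,b\}\ge c_1>0$. For $a=\vartheta_1\arctan(b/r)$ and small $r$,
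\[
\{g_1,a\}=\frac{r\vartheta_1\{g_1,b\}}{r^2+b^2}+\arctan(b/r)\{g_1,\vartheta_1\}
\ge\frac{c_1}{17r}1_{B_{4r}}-C .
\]
On the other hand $\|a^w\|\le2+O_r(s^{-1})$, so \eqref{calc} and \eqref{small} give
\[
\langle\{g_1,a\}\rangle_{\phi(s)}\le2s\|g_1^w\phi(s)\|\,\|a^w\phi(s)\|+O_r(s^{-1})\le C+O_r(s^{-1}).
\]
Hence $\langle1_{B_{4r}}\rangle_{\phi(s)}\le Cr+O_r(s^{-1})$, with $C$ independent of $r$.
\end{proof}

Fix such an $r$, so small that $B_{4r}\subset\cU$ and $h_\rho=h$ there. Let $\chi=F(h)\chi_0$, where $\chi_0\in C_0^\infty(B_{3r})$ equals $1$ on $B_{2r}$, and $F\in C_0^\infty(I)$ equals $1$ near $E_0$ and has $\gamma(\supp F)\subset B_r$. The compact set $D=\supp\chi\setminus B_r$ is disjoint from $\gamma(I)$.

\begin{proposition}\label{prop:obs}
For all $\psi\in L^2$ and large $s$, the function $u(t)=\chi^w\psi(t)$ obeys
\[
\|u(s)\|\le\tfrac12\|u(s^m)\|+C\Big(\int_s^{s^m}\mu_t(D)\frac{dt}t\Big)^{1/2}+Cs^{-\delta}\|\psi\| .
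\]
\end{proposition}

\begin{proof}
In \eqref{loc} we may replace $h_1$ by $h_\rho$. For $\|\phi\|=1$ this gives
\[
t\partial_t\langle W(t,s)\phi,u(t)\rangle=\langle W(t,s)\phi,\Op(X\chi-w\chi)\psi(t)\rangle+O(t^{-\delta})\|\psi\| .
\]
Since $X\chi=F(h)X\chi_0$, we have $|X\chi-w\chi|\le Cw1_D$. By \eqref{CS} and \eqref{damp}, the last two terms in the proposition therefore bound $\|W(s^m,s)^*u(s^m)-u(s)\|$.

Take $\chi_1\in C_0^\infty(B_{4r})$ with $0\le\chi_1\le1$ and $\chi_1=1$ on $B_{3r}$. Then $u(s)=\Op(\chi_1)u(s)+O(s^{-1})\|\psi\|$, and $\|\Op(\chi_1)W(s^m,s)^*\|\le\frac12$ by Lemma~\ref{lem:unc} and \eqref{CS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loglog}]
By Lemma~\ref{lem:meas}(2), $\|u(t)\|^2\to\|F(H)\psi\|^2>0$. Proposition~\ref{prop:obs} then gives $\int_s^{s^m}\mu_t(D)\,dt/t\ge c_2>0$ for all $s\ge s_0$. The interval $[s_0,T]$ contains $\ln\ln T/\ln m-O(1)$ consecutive intervals of the form $[s,s^m]$. Any $a\in C_0^\infty(\cU\setminus\gamma(I))$ equal to $1$ on $D$ will therefore do.
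\end{proof}

\section{The transport model}\label{sec:5}

Let $E_0$ be neutral. There are at most $n$ independent functions in involution, so $c\le n$, and we write $x=(x',x'')\in\R^c\times\R^{n-c}$. For bounded operators, $t\partial_tP\simeq P'$ will mean that some weakly $C^1$ family $P_1=P+O(t^{-\delta})$ has $t\partial_tP_1=P'+O(t^{-\delta})$.

By the Darboux--Carath\'eodory theorem \cite[Theorem~21.1.6]{Ho}, independent functions in involution can be completed to symplectic coordinates. So there is a symplectic germ $\kappa$ with $\kappa(z_0)=0$ and $y'\circ\kappa=\pi$. Every symplectic germ is the germ of the time-one map $\kappa_1$ of the flow $\kappa_s$ of a compactly supported real Hamiltonian $b_s$, $0\le s\le1$; see \cite[Theorem~11.4]{Zw}, and compose with a translation. The proofs of these two facts lose a bounded number of derivatives. From now on $\kappa=\kappa_1$, and $\pi=y'\circ\kappa$ globally. We write $\tilde a=a\circ\kappa^{-1}$.

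\begin{proposition}\label{prop:model}
There are unitary operators $U(t)$, $t\ge1$, and a neighbourhood $O$ of $z_0$ such that, for sufficiently smooth real $a$ supported in $O$,
\begin{align}
t\partial_t\big(U^*\Op(a)e^{-itH}\big)&\simeq U^*\Op(Xa)e^{-itH},\label{m1}\\
t\partial_t\big(U^*\Op(a)U\big)&\simeq U^*\Op(Xa)U,\label{m2}
\end{align}
and, for all $g\in C^\infty(\R^c)$ bounded with all derivatives,
\begin{equation}\label{m3}
U(t)\,g(\varphi_{\ln t}(x'))\,U(t)^*=\Op(g\circ\pi)+O(t^{-1}).
\end{equation}
\end{proposition}

\begin{proof}
Solve $i\partial_sS_s=tb_s^wS_s$, $S_0=1$. The commutator formula in \eqref{calc} gives Egorov's theorem in the form $S_s^*a^wS_s=(a\circ\kappa_s)^w+O(t^{-2})$. Also $\partial_s(S_s^*i\partial_tS_s)=S_s^*(b_s-Zb_s)^wS_s$. Hence $S=S(t):=S_1$ obeys
\begin{equation}\label{dS}
S^*i\partial_tS=\bar b^w+O(t^{-2});\qquad\bar b=\int_0^1(b_s-Zb_s)\circ\kappa_s\,ds .
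\end{equation}
The Lie bracket of $\{b_s,\cdot\}$ with $Z$ is $\{b_s-Zb_s,\cdot\}$, so $\kappa^*Z=Z+\{\bar b,\cdot\}$.

Take $\chi_2,h_1$ as in (H), with $\chi_2=1$ near $z_0$, and put $\tilde h=(h_1+\bar b)\circ\kappa^{-1}$. Then $\kappa_*X=\{\tilde h,\cdot\}-Z$ near $0$. The equation $X\pi=Y(\pi)$ now reads $\nabla_{\xi'}\tilde h=y'+Y(y')$. So near $0$ the symbol $\tilde h$ agrees with a symbol
\[
h_0=(y'+Y(y'))\cdot\xi'+e(y,\xi''),
\]
where $e$ is real and compactly supported in its variables. The first term generates the unitary transport which moves $x'/t$ by $\varphi_{\ln t}$. The operator $e^w$ is bounded and commutes with functions of $x'$. Consequently $h_0^w$ has a unitary propagator $U_0(t)$, with $U_0(1)=1$, and
\begin{equation}\label{exact}
U_0(t)^*g(x'/t)U_0(t)=g(\varphi_{\ln t}(x'))
\end{equation}
for all bounded Borel functions $g$.

Put $U=S^*U_0$. Take $O$ so small that $\chi_2=1$ near $\overline O$ and $\tilde h=h_0$ near $\kappa(\overline O)$. Egorov's theorem and \eqref{exact} give \eqref{m3}. Differentiating $U_0^*\tilde a^wU_0$ gives \eqref{m2}.

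For \eqref{m1} let $J_a=S^*\tilde a^wU_0=a^wU+O(t^{-2})$. Modulo $O(t^{-2})$ we have
\[
\tilde a^wh_0^w=\tilde a^w\tilde h^w,\qquad S^*\tilde h^w=(h_1+\bar b)^wS^*,\qquad\partial_tS^*=i\bar b^wS^*,
\]
the last by \eqref{dS}. The terms with $\bar b$ cancel, and
\[
(\partial_t+ih_1^w)J_a=t^{-1}(Xa)^wU+O(t^{-2}).
\]
Now differentiate $J_a^*\chi_2^we^{-itH}$, using \eqref{loc} and $aX\chi_2=0$.
\end{proof}

Fix $r$ with $\overline{Q_r}\subset O\cap\cU$. Let $\theta$ be smooth and non-increasing, equal to $1$ up to $4r^2$ and to $0$ from $8r^2$ on. Define on $Q_r$, and extend by zero,
\[
\chi_0=\theta(|\pi|^2)\theta(|\Gamma|^2),\qquad\chi=F(h)\chi_0 .
\]
Here $F\in C_0^\infty(I)$, $0\le F\le1$, $F=1$ near $E_0$, and $K:=\gamma(\supp F)\subset Q_r\cap\{|\pi|<r\}$. Put
\[
\Omega(t)=U(t)^*\Op(\chi)e^{-itH}.
\]

Call $w\in C^\infty(\R^c)$ \emph{admissible} if $0\le w\le1$, $w=0$ near $\pi(K)$, and $w(q)=1$ for $|q|\ge2r$. For such $w$ let
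\[
d=X\chi-w(\pi)\chi,\qquad
m_{s,t}(x')=\exp\Big(-\int_{\ln s}^{\ln t}w(\varphi_\tau(x'))\,d\tau\Big).
\]
The support of $d$ is a compact subset of $\cU\setminus\gamma(I)$.

\begin{lemma}\label{lem:kato}
Let $\|f\|=1$ and $f_t=m_{s,t}f$. Uniformly in $f$ and $t_2\ge t_1\ge s\ge1$,
\begin{gather}
\int_s^\infty\langle|d|\rangle_{U(t)f_t}\frac{dt}t\le C,\label{k1}\\
\langle f_t,\Omega(t)\psi\rangle\Big|_{t_1}^{t_2}
=\int_{t_1}^{t_2}\langle U(t)f_t,\Op(d)\psi(t)\rangle\frac{dt}t+O(t_1^{-\delta})\|\psi\|.\label{k2}
\end{gather}
\end{lemma}

\begin{proof}
We have $t\partial_tf_t=-w(\varphi_{\ln t}(x'))f_t$. So \eqref{k2} follows from \eqref{m1} and \eqref{m3}. Differentiating $\|f_t\|^2$ and using \eqref{m3} gives $\int_s^\infty\langle w(\pi)\rangle_{Uf_t}\,dt/t\le C$. Differentiating $\langle\chi_0\rangle_{Uf_t}$ by means of \eqref{m2} shows that the integrals of $\langle X\chi_0-2w(\pi)\chi_0\rangle_{Uf_t}$ over $[s,t_2]$, with respect to $dt/t$, are uniformly bounded.

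By \eqref{phase} we have $X\theta(|\Gamma|^2)\ge0$, while $X\theta(|\pi|^2)$ is supported where $w(\pi)=1$. Therefore
\begin{equation}\label{mono}
X\chi_0\ge-Cw(\pi),\qquad|d|\le X\chi_0+C'w(\pi),
\end{equation}
and \eqref{k1} follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:6}

\subsection*{Part (a)}
Let $\psi$ obey \eqref{int}, let $\nu$ be its channel measure, and let $|\cB(J)|=0$. By Lemma~\ref{lem:meas} both assertions follow once we show that $\nu(J)=0$. It suffices to do so near each $E_0\in I$.

If $E_0$ is unstable, then $\|u(t)\|^2\to\int F^2d\nu$ in Proposition~\ref{prop:obs}, and the proposition forces this limit to be zero.

Let $E_0$ be neutral and $w$ admissible. By Lemmas~\ref{lem:kato} and~\ref{lem:meas}(1) and \eqref{CS},
\begin{equation}\label{cauchy}
\sup_{t\ge s}\|m_{s,t}\Omega(t)\psi-\Omega(s)\psi\|\to0\quad\text{for }s\to\infty .
\end{equation}
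Moreover $\|\Omega(t)\psi\|^2\to\int F^2d\nu$. Since $0\le m_{s,t}\le1$,
\[
\|(1-m_{s,t})\Omega(t)\psi\|^2\le\|\Omega(t)\psi\|^2-\|m_{s,t}\Omega(t)\psi\|^2\to0
\]
for $s\to\infty$, uniformly in $t\ge s$. Hence $f^+=\lim\Omega(t)\psi$ exists. It does not depend on $w$, and \eqref{cauchy} gives $m_{s,\infty}f^+\to f^+$. So
\[
\int_0^\infty w(\varphi_\tau(x'))\,d\tau<\infty\quad\text{for almost every $x$ with }f^+(x)\ne0 .
\]

Apply this to a sequence of admissible functions equal to $1$ outside shrinking neighbourhoods of $\pi(K)$. As $Y$ is locally bounded, the distance from $\varphi_\tau(x')$ to $\pi(K)$ tends to zero for almost every such $x$. The orbit then eventually lifts to an orbit of $X$ in $\{\Gamma=0\}$ approaching $K$. The lift has a constant energy $E(x')\in\supp F$, so $\varphi_\tau(x')\to\pi(\gamma(E(x')))$. By \eqref{m3} and dominated convergence,
\begin{align*}
\int g(\pi(\gamma(E)))F(E)^2\,d\nu(E)
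&=\lim_{t\to\infty}\langle\Omega(t)\psi,g(\varphi_{\ln t}(x'))\Omega(t)\psi\rangle\\
&=\int g(\pi(\gamma(E(x'))))\,|f^+(x)|^2dx .
\end{align*}
Since $\pi\circ\gamma$ is injective on $\supp F$, we conclude that
\[
\int_JF^2\,d\nu=\int_{x'\in\mathcal A(J\cap\supp F)}|f^+(x)|^2\,dx .
\]
This vanishes by Lemma~\ref{lem:basin}.

\subsection*{Part (b) under condition (i)}
Choose $E_0$ such that $|\cB(J\cap I')|>0$ for every neighbourhood $I'$ of $E_0$. By Lemma~\ref{lem:basin} it is neutral. Choose open balls $B'\subset\{|q|<r\}$ and $B''\subset\R^{n-c}$ around the origin with $\tilde\chi=1$ on $B'\times B''\times\{0\}$. By the same lemma, after flowing forward, there is a set $\mathcal A_1\subseteq\mathcal A(J\cap\supp F)$ of positive measure whose forward orbits stay in $B'$. Let $f_0$ be the normalized characteristic function of $\mathcal A_1\times B''$, and define $f$ by
\[
(U_0(s)f)(x)=s^{-n/2}f_0(x/s).
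\]
Then $\langle\chi^2\rangle_{U(s)f}\to\|\tilde\chi(\cdot,0)f_0\|^2=1$ for $s\to\infty$.

Take an admissible $w$ vanishing on $B'$. By \eqref{exact}, $w(\varphi_{\ln t}(x'))f=0$ for $t\ge s$, so $f_t=f$. By \eqref{mono}, $X\chi^2\ge-Cw(\pi)$. Hence \eqref{m2} and \eqref{m3} give
\[
\langle\chi^2\rangle_{U(t)f}\ge\langle\chi^2\rangle_{U(s)f}-Cs^{-\delta}\ge\tfrac12;\quad t\ge s,
\]
if $s$ is fixed large enough.

Condition (i) and the uniform boundedness principle imply that $\int_1^\infty\mu_t^\phi(|d|)\,dt/t\le C\|\phi\|^2$ for all $\phi$. So by Lemma~\ref{lem:kato} and \eqref{CS} the norm limit $\psi=\lim\Omega(t)^*f$ exists. It satisfies
\[
\psi(t)-\Op(\chi)U(t)f\to0,\qquad\|\psi\|^2\ge\tfrac12 .
\]
Its channel measure $\nu$ therefore has mass $\|\psi\|^2$ and support in $\supp F$. Thus $\psi$ obeys both \eqref{conv} and \eqref{int}. For $g\ge0$, \eqref{m3} gives
\[
\int g(\pi(\gamma(E)))\,d\nu=\lim\langle\chi^2g(\pi)\rangle_{U(t)f}\le\lim\int g(\varphi_{\ln t}(x'))|f|^2dx .
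\]
The orbits in the last integral converge to points of $\pi(\gamma(J\cap\supp F))$. So $\nu$ is carried by $J$, that is, $1_J(H)\psi=\psi$.

\subsection*{Part (b) under condition (ii)}
Let $E_0$ be the energy of a point of the open set. It is neutral by Lemma~\ref{lem:basin}. Shrinking the open set, flowing forward and applying $\pi$, we find a compact set $J_0\subseteq J$ with $\gamma(J_0)\subset Q_r$, and a ball $|q-q_0|\le r_0$ whose forward orbits stay in $|q|<r$ and approach $\pi(\gamma(J_0))$ uniformly.

Let $0\le\theta_1\le1$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For large $t$ define on $Q_r$, and extend by zero,
\[
a_t=\theta_1\big(3+t^\epsilon(|\varphi_{-\ln t}(\pi)-q_0|^2-r_0^2)\big)\,\theta_1(t^\epsilon|\Gamma|^2).
\]
The supports of $a_t$ approach $\gamma(J_0)$ uniformly. Let $t_k=2^{k/\epsilon}$ and $t_{k+1}\le t\le t_{k+2}$. By \eqref{phase} and $\epsilon<\lambda$,
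\[
a_t\circ\Phi_{\ln(t/t_k)}=1\quad\text{on }\supp a_{t_k}.
\]
For large $k$ the symbols $a_t\circ\Phi_{\ln(t/\sigma)}$, $t_k\le\sigma\le t$, are supported in $Q_r$. If $\epsilon$ was chosen small enough, \eqref{growth} shows that they satisfy the conditions of Lemma~\ref{lem:cont} with $C_0=O(t^{\delta/4})$.

Put $P(t)=e^{itH}\Op(a_t)e^{-itH}$, so that $0\le P(t)\le1$. For $\phi'=P(t_k)\phi$ with $\|\phi\|\le1$, Lemma~\ref{lem:cont} and \eqref{calc} give $\mu_t^{\phi'}(a_t)=\|\phi'\|^2+O(t^{-\delta/2})$. Hence
\[
\|(1-P(t))P(t_k)\|\le Ct_k^{-\delta/4};\quad t_{k+1}\le t\le t_{k+2}.
\]
It follows that $\psi=\lim_kP(t_k)\cdots P(t_j)\phi$ exists, that $\|\psi-P(t_j)\phi\|\le Ct_j^{-\delta/4}$, and that $\mu_t^\psi(1-a_t)=O(t^{-\delta/4})$.

Since $a_t=1$ on a ball of radius comparable to $t^{-\epsilon}$, we have $\|P(t)\|\to1$. So $\psi\ne0$ for suitable $j$ and $\phi$. By Lemma~\ref{lem:meas} it obeys \eqref{int} and \eqref{conv}, and its spectral measure is carried by $J_0$.\qed

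\section{Proof of Theorem~\ref{thm:ex}}\label{sec:7}

We combine two known classical devices. One is an attracting homoclinic loop, near which orbits spend almost all their time at the saddle. The other is Ma\~n\'e's embedding of an arbitrary flow in a Hamiltonian flow \cite{Ma}.

\subsection*{The flow for part (a)}
Let $P=\frac12u_2^2-\frac12u_1^2+\frac13u_1^3$ and $D_0=\{u_1\ge0,\ -\frac1{12}\le P\le0\}$. The only critical point of $P$ in the compact set $D_0$ is the origin. There we choose Morse coordinates with $P=v_1v_2$. The Hamiltonian field is $H_P=j(v)(v_1\partial_{v_1}-v_2\partial_{v_2})$, and we may assume $j(0)=1$.

Patching $\frac12v\cdot\partial_v$ with $P\nabla P/|\nabla P|^2$ gives a field $Z_0$ near $D_0$ with $Z_0P=P$. For small $\beta>0$ the field $H_P-\beta Z_0$ vanishes in $D_0$ only at the origin. Its eigenvalues there are $\lambda_1=1-\beta/2$ and $\lambda_2=-1-\beta/2$. Along its orbits $P(s)=e^{-\beta s}P(0)$. So $D_0$ is forward invariant, and $D_0\cap\{P=0\}$ is a homoclinic loop.

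Consider a small box $|v_1|,|v_2|\le r$. An orbit in $D_0$ that enters it at time $s$ has $|v_2|=r$ and $|v_1|\le e^{-\beta s}/r$. It therefore stays for a time at least $\beta s/2-C_r$. For large $s$ each excursion from the box follows the loop and lasts at most $C_r$. So the entrance times eventually grow geometrically, and the time spent outside the box before time $s$ is $O(\ln s)$, uniformly on $D_0$.

Put $Y_0=H_P-\beta Z_0+\sum_{i=3}^{n-1}\lambda_iu_i\partial_{u_i}$ with $\lambda_i<0$ for $i\ge3$, and $D=D_0\times[-1,1]^{n-3}$. We choose the parameters so that $\lambda_1,\dots,\lambda_{n-1}$ are rationally independent. With $\Lambda_1(s)=\ln s$ we have, for every neighbourhood $O$ of the origin, all orbits in $D$ and large $s$,
\begin{equation}\label{time}
|\{s'\in[0,s]\mid u(s')\notin O\}|\le C_O\Lambda_1(s).
\end{equation}
We transfer $Y_0$ to $S^{n-1}$ by a chart centred at $\omega_0$, and cut it off outside a neighbourhood of $D$.

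\subsection*{The flow for part (b)}
By \eqref{time} there are increasing times $s_j$ before which every orbit in $D$ spends unit time in $|u|\le1/j$. Now let $\Lambda_1(s)=\min(\Lambda(e^s),\sqrt s)$, and choose $S_j\uparrow\infty$ with $\Lambda_1(S_j)\ge s_{j+1}$. Multiply $Y_0$ by a smooth function which is positive except at $\omega_0$ and is at most $1/S_j$ on $|u|\le1/j$.

The new flow needs a time at least $S_j$ to cover the old time interval $[0,s_j]$. So at a new time $s\in[S_j,S_{j+1}]$ the elapsed old time is at most $s_{j+1}\le\Lambda_1(s)$. Outside $O$ the two times are comparable. Hence the new field, again called $Y_0$, obeys \eqref{time} with the new $\Lambda_1$. Its orbits converging to $\omega_0$ form the stable manifold of the original saddle, a null set. Also $DY_0(\omega_0)=0$.

\subsection*{The Hamiltonian}
In both cases let $A(y)=\varepsilon Y_0(y/|y|)$, with $\varepsilon>0$ small. In the operator $H$ we cut $A$ off near the origin. The symbol is $h=\frac12\xi^2+A\cdot\xi$, and (H1)--(H4) of \cite{HS} are clear. Since $y\cdot A=0$, we have $(DA)^{tr}y=-A$. With $\zeta=\xi-y$ the flow of $X$ is thus
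\begin{equation}\label{mane}
\dot y=A(y)+\zeta,\qquad\dot\zeta=-\zeta-(DA)^{tr}\zeta .
\end{equation}

In case (b) the invariant manifold $\{\zeta=0\}$ has tangent space $E^c$ at $\gamma(E)$. So $|\cB(I)|=0$ by Remark~\ref{rem:centre}.

In case (a), $B(E)$ has the simple non-zero eigenvalues $\varepsilon\lambda_i/k$ and $-1-\varepsilon\lambda_i/k$, where $k=\sqrt{2E}$. This gives (H5)--(H7). A resonance in the sense of (H8) is a relation
\[
-1-\varepsilon\lambda_1/k=\sum\alpha_i\varepsilon\lambda_i/k+\sum\alpha_i'(-1-\varepsilon\lambda_i/k)
\]
with non-negative integers $\alpha_i,\alpha_i'$ of total sum at least $2$. For all but countably many $E$, the number $k/\varepsilon$ is rationally independent of the $\lambda_i$. The relation then forces $\sum\alpha_i'=1$ and $\alpha_i'=\alpha_i+\delta_{i1}$, so the total sum is $1$. Hence (H8) holds.

\subsection*{The states}
Let $y_\tau$ be the flow of $A$. It preserves $|y|$, and moves $y/|y|$ along $Y_0$ for the time $\varepsilon\tau/|y|$. Take $0\ne f\in C_0^\infty(\R^n)$ supported where $y/|y|\in D$ and $|y|^2/2$ lies in the given subinterval of $I$. Let $f_\tau$ solve
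\[
\partial_\tau f_\tau+A\cdot\nabla f_\tau+\tfrac12(\operatorname{div}A)f_\tau=0,\qquad f_0=f .
\]
Then $\|f_\tau\|=\|f\|$ and $\|f_\tau\|_{H^2}\le Ce^{C_1\varepsilon\tau}$, with $C_1$ depending only on $Y_0$. Fix $\varepsilon\le1$ with $C_1\varepsilon\le\frac12$. For $\phi(t,x)=t^{-n/2}e^{i|x|^2/2t}f_{\ln t}(x/t)$ a direct computation, using $x\cdot A=0$, gives
\begin{align*}
\|(i\partial_t-H)\phi(t)\|&=\tfrac12t^{-2}\|\Delta f_{\ln t}\|=O(t^{-3/2}),\\
\|(p-x/t)\phi(t)\|&=t^{-1}\|\nabla f_{\ln t}\|=O(t^{-1/2}).
\end{align*}
So $\psi=\lim e^{itH}\phi(t)$ exists, $\|\psi\|=\|f\|$, and $\psi(t)=\phi(t)+O(t^{-1/2})$. Any $a\in C_0^\infty$ can be written $a(y,\xi)=a(y,y)+b\cdot(\xi-y)$ with $b$ regular. Therefore
\begin{equation}\label{wkb}
\mu_t(a)=\int a(y_{\ln t},y_{\ln t})|f(y)|^2dy+O(t^{-1/2}).
\end{equation}

Let $p_O(\tau)$ be the integral of $|f|^2$ over $\{y\mid y_\tau/|y|\notin O\}$. By \eqref{time}, $\int_0^\tau p_O\le C\Lambda_1(\tau)$ for large $\tau$. With \eqref{wkb} this gives $\cI_a(T)=O(\Lambda_1(\ln T))$, which is the asserted bound in both cases.

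To get pointwise convergence we average over the energy. Substituting $s'=\varepsilon\tau/|y|$ in the radial integration and using \eqref{time}, we find $p_O(\tau)\le C\Lambda_1(\tau)/\tau\to0$. By \eqref{wkb}, $\psi$ has as channel measure the image of $|f|^2dy$ under $y\mapsto|y|^2/2$. Lemma~\ref{lem:meas}(2) now gives \eqref{conv}.\qed

\section{Proof of Corollary~\ref{cor:pot}}\label{sec:8}

Extend $V$ homogeneously, and put $\hat y=y/|y|$ and $\zeta=\xi-y$. Then $Xy=\zeta$ and $X\xi=-\nabla V$. Take $\cU\subseteq\{y\cdot\xi>0\}$ so small that $X$ vanishes in $\cU$ only on $\gamma(I)$. We verify condition (i).

Let $D\subset\cU\setminus\gamma(I)$ be compact. We have $X(\hat y\cdot\xi)\ge0$ and $X|y|=\hat y\cdot\xi-|y|$. Choose
\[
\Theta=F_1(\hat y\cdot\xi)F_2(|y|)F_3(h),
\]
equal to $1$ on $D$, with non-negative smooth factors as follows. The function $F_3$ has compact support, so $|\xi|\le C_2$ on $\supp\Theta$. The function $F_1$ is non-decreasing and vanishes below some $c_2>0$. The function $F_2\in C_0^\infty((0,\infty))$ is non-decreasing up to $c_2$, equal to $1$ on $[c_2,C_2]$, and non-increasing afterwards. Then $\Theta$ has compact support and $X\Theta\ge0$.

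Let $\ell=\frac12\zeta^2+V+\varepsilon\zeta\cdot\nabla V$ be the usual Lyapunov function for damped motion, cf. \cite{HJ}. For small $\varepsilon$ it obeys $X\ell\le-c_3(\zeta^2+|\nabla V|^2)$ on $\supp\Theta$, with $c_3>0$. So for a large constant $C$ the function $X(\Theta(C-\ell))$ is non-negative, and positive on $D$. Lemmas~\ref{lem:cont} and~\ref{lem:meas}(1) give (i), and Theorem~\ref{thm:main} gives the criterion.

It remains to examine the basins. If the Hessian of $V$ at $\omega_0$ has a negative eigenvalue, every energy is unstable and the basin is null. If it is positive definite on the sphere, then $c=1$, the manifold $\{\Gamma=0\}$ is locally the curve $\gamma$, and the basin has positive measure by Lemma~\ref{lem:basin}.

For a local maximum, or for $n=2$, the only other case is a vanishing Hessian. Then $E^c=\{\zeta=0\}$. On $\{\Gamma=0\}$ the field $X=(\zeta,-\nabla V)$ is tangent to that manifold, so $|\zeta+\nabla V|=o(|X|)$ at $z_0$. Hence near $z_0$
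\[
XV=\zeta\cdot\nabla V\le-\tfrac12|\nabla V|^2\quad\text{on }\{\Gamma=0\}.
\]
At a local maximum, the only orbits in this $n$--dimensional manifold that converge to $\gamma$ are therefore the points of $\gamma$, a null set. If $n=2$ and $\omega_0$ is not a local maximum, use the polar angle and the conserved energy as coordinates on it. All nearby orbits on a side where $V>V(\omega_0)$ converge to $\gamma$. In both cases Lemma~\ref{lem:basin} completes the proof.\qed

\end{document}
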